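# Zeroness of weighted basic parallel processes by counting monomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clemente proved that zeroness and equivalence of weighted basic parallel processes (WBPP) are in 2-EXPSPACE. His argument bounds the length of a chain of polynomial ideals through effective primary decomposition. We give a short proof that uses only linear algebra, the Leibniz rule and localisation. It shows that a nonzero WBPP with $k$ nonterminals and degree $D$ gives nonzero weight to some word of length less than $(3kD)^{k^{k+1}}$. The theorem follows by trying all such words. Replacing this search by a matrix product lowers the complexity to EXPSPACE.

## 1 Introduction

We revisit the problem of deciding whether a weighted basic parallel process gives weight zero to every word.

### 1.1 Motivation and context

**Weighted automata and process algebra.** WBPP were introduced by Clemente [4] as a common extension of weighted finite automata and basic parallel processes. Their configurations are polynomials, and each input letter acts as a derivation. Equivalence of two WBPP reduces to zeroness of their difference. So does equality of the constructible differentially finite (CDF) power series used in combinatorial enumeration.

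**Chains of ideals.** The main theorem of [4] places zeroness in 2-EXPSPACE. Its proof follows Novikov and Yakovenko [12]. It considers the ideals generated by the configurations reachable in a given number of steps, and shows that their successive colon ideals form a chain. It then cuts this chain into segments of constant dimension and bounds each segment by counting primary components with multiplicities. The count rests on an effective primary decomposition theorem. Later work on these series continues to rely on this result [5].

### 1.2 Contributions

Our main contribution is an elementary proof of the following result.

**Theorem 1** (Clemente [4, Theorem 1]). *Zeroness of WBPP can be decided in 2-EXPSPACE.*

Call a word of nonzero weight a *witness*. Theorem 1 follows by exhaustive search from the next bound.

**Theorem 2.** *Consider a WBPP with $k\ge1$ nonterminals whose transitions and initial configuration have degree at most $D$, where $D\ge 1$. If it has a witness, then it has one of length less than*
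$$M:=(3kD)^{k^{k+1}}.$$

The corresponding bound in [4] is $D^{k^{O(k^2)}}$. We do not bound the index at which the ideal chain stabilises, since zeroness does not require it. Instead we eliminate the nonterminals one at a time. Each step uses a count of monomials (Lemma 5) and an application of the Leibniz rule (Lemma 6). No primary decomposition, dimension theory, Bézout inequality or Nullstellensatz is needed, nor even Hilbert's basis theorem.

The proof of Theorem 1 is self-contained and ends in §3.2. In §3.3 we add a standard fact about matrix products and obtain two improvements.

**Theorem 3.** *Zeroness and equivalence of WBPP are in EXPSPACE.*

**Corollary 4.** *Zeroness of multivariate CDF power series is in EXPSPACE.*

For CDF series, the bound in [4] is 2-EXPTIME.

### 1.3 Related works

The closest works are [4] and [12], from which we keep the ideals generated by reachable configurations.

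Over a one-letter alphabet, Theorem 2 is a multiplicity estimate for a polynomial along a trajectory of a vector field. Such estimates go back to Brownawell and Masser [3] and Nesterenko [11]. Gabrielov [8] obtained a singly exponential one by topological methods; see [1] for a history and a refinement. The general plan of differentiating until a dimension drops comes from the algebraic part of this literature. D'Alfonso, Jeronimo and Solernó [7] use the same plan for differential-algebraic equations, together with the effective Nullstellensatz [9].

Lemma 5 is our substitute for such effective results. It concerns an uncontrolled power of the ideal, and this weakness is what makes it easy to prove. Counting modulo powers of an ideal is the idea behind Hilbert–Samuel multiplicity, and finding a polynomial by comparing dimensions is the method of Siegel's lemma. Lemma 6 uses two classical devices: differentiating an $e$-th power $e$ times, as in Ritt's differential algebra [13], and Seidenberg's lemma on squarefree univariate polynomials [14]. The sum of squares in §3.3 is a known technique for weighted finite automata (cf. [15, 10]). The contribution here is the way these ingredients are combined.

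**Preliminaries.** Rings are commutative. A *derivation* is an additive map $\delta$ with $\delta(pq)=\delta p\cdot q+p\cdot\delta q$. Iterating this rule, $\delta^e(p_1\cdots p_s)$ is a sum with one term for each way of assigning the $e$ applications of $\delta$ to the $s$ factors.

Let $R$ be a domain and $U\subseteq R\setminus\{0\}$ a multiplicatively closed set containing $1$. The *localisation* $A=U^{-1}R$ is the ring of fractions with denominators in $U$. We use the following textbook facts.

- Derivations of $R$ extend to $A$ by the quotient rule.
- Every ideal of $A$ is generated by its intersection with $R$. For an ideal $J$ of $R$, we have $JA=A$ iff $J$ meets $U$.
- Every proper ideal is contained in a prime ideal.
- A finite-dimensional algebra over a field with no nonzero nilpotent elements is a product of fields. In particular, each of its ideals equals its own square.

## 2 Elimination and invariance

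Throughout this section, $E$ is a field of characteristic zero, $R=E[Y_1,\dots,Y_c]$ with $c\ge 1$, and $A$ is a localisation of $R$. We fix $d\ge1$ and an ideal $I$ of $A$ such that

- **(H1)** $I$ is generated by polynomials in $R$ of degree at most $d$, and
- **(H2)** for each $j$, the ideal $I$ contains a nonzero polynomial in $E[Y_j]$.

Nothing is assumed about the degrees in (H2). We put $B:=(cd+1)^c$.

### 2.1 Elimination by counting

The first lemma recovers control of the degrees in (H2), at the price of passing to a power of $I$.

**Lemma 5** (Elimination). *There is $s\ge1$ such that, for each $j$, the ideal $I^s$ contains a nonzero polynomial in $E[Y_j]$ of degree at most $Bs$.*

*Proof.* Write $R_{\le n}$ for the polynomials of degree at most $n$. By (H2), the image $\bar R$ of $R$ in $A/I$ has finite dimension over $E$. Multiplication by a denominator of $A$ is injective on $\bar R$, hence bijective. So $\bar R$ contains the inverses of all denominators, and $\bar R=A/I$. We can therefore choose $s\ge1$ with
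$$A=R_{\le s}+I. \tag{1}$$

By (H1), $I^t$ is generated by polynomials of degree at most $td$. Splitting their multipliers according to (1) gives $I^t\subseteq R_{\le s+td}+I^{t+1}$. By induction,
$$A=R_{\le s+(t-1)d}+I^t\qquad\text{for all }t\ge1.$$
Take $t=cs$. Then $A/I^{cs}$ is spanned by monomials in which every exponent is less than $s+csd$, so
$$\dim_E A/I^{cs}\le(s+csd)^c=Bs^c.$$

By symmetry assume $j=1$. There are more than $Bs^c$ monomials in which $Y_1$ has exponent at most $Bs$ and every other variable has exponent at most $s$. Hence $I^{cs}$ contains a nonzero polynomial
$$p=\sum_{\beta}q_\beta(Y_1)\,Y_2^{\beta_2}\cdots Y_c^{\beta_c},\qquad \deg q_\beta\le Bs,\quad \beta_2,\dots,\beta_c\le s .$$
Among the indices with $q_\beta\ne0$, choose one with $\beta_2+\dots+\beta_c$ maximal. Then
$$\partial_{Y_2}^{\beta_2}\cdots\partial_{Y_c}^{\beta_c}\,p=\beta_2!\cdots\beta_c!\;q_\beta .$$
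By the Leibniz rule, each partial derivative maps $I^{t+1}$ into $I^t$. We have applied at most $(c-1)s$ of them to an element of $I^{cs}$, so $q_\beta\in I^s$. ∎

### 2.2 Invariant prime ideals

We have no bound on $s$, but it cancels in the next argument.

**Lemma 6** (Invariance). *Let $\mathfrak p$ be a prime ideal of $A$ and $\delta$ a derivation of $A$, not necessarily $E$-linear. If $\delta^\ell I\subseteq\mathfrak p$ for all $0\le\ell\le B$, then $\delta\mathfrak p\subseteq\mathfrak p$.*

*Proof.* Since $I\subseteq\mathfrak p$, the prime ideal $\mathfrak p\cap E[Y_j]$ is nonzero by (H2). Let $g_j$ be an irreducible polynomial generating it.

We first show that $\delta g_j\in\mathfrak p$. Take $q\in I^s\cap E[Y_j]$ from Lemma 5 and write $q=g_j^e\,r$, where $g_j\nmid r$. Then $r\notin\mathfrak p$ and $1\le e\le Bs$. We compute $\delta^e q$ in two ways.

- The element $q$ is a sum of products of $s$ elements of $I$. When $e\le Bs$ applications of $\delta$ are assigned to $s$ factors, some factor receives at most $B$ of them. Hence $\delta^eq\in\mathfrak p$.
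- In the expansion of $\delta^e(g_j^e\,r)$, a term lies in $\mathfrak p$ unless each of the $e$ copies of $g_j$ is differentiated exactly once. Hence $\delta^eq\equiv e!\,(\delta g_j)^e\,r \pmod{\mathfrak p}$.

As $\mathfrak p$ is prime and $e!$ is invertible, $\delta g_j\in\mathfrak p$.

Now let $G:=\langle g_1,\dots,g_c\rangle\subseteq R$. Each class in $R/G$ has a representative of degree less than $\deg g_j$ in $Y_j$, for every $j$. If the class is nilpotent, this representative vanishes at all points $(y_1,\dots,y_c)$ with $g_1(y_1)=\dots=g_c(y_c)=0$ in an algebraic closure of $E$. In characteristic zero $g_j$ has $\deg g_j$ distinct roots, so the representative is zero.

Thus $R/G$ is a product of fields, and the image of $\mathfrak p\cap R$ in it equals its own square. This gives $\mathfrak p=GA+\mathfrak p^2$. The derivation $\delta$ maps $GA$ into $\mathfrak p$ because $g_j,\delta g_j\in\mathfrak p$, and it maps $\mathfrak p^2$ into $\mathfrak p$ by the Leibniz rule. ∎

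## 3 Zeroness of weighted basic parallel processes

**Syntax and semantics.** A WBPP [4] consists of a finite alphabet $\Sigma$, a set $N$ of $k$ nonterminals, transitions $\Delta_aX\in\mathbb Q[N]$ for $a\in\Sigma$ and $X\in N$, final weights $FX\in\mathbb Q$, and an initial configuration $\alpha\in\mathbb Q[N]$. In [4] the initial configuration is a nonterminal; we allow any polynomial.

Each $\Delta_a$ extends to a derivation of $\mathbb Q[N]$, and $F$ extends to a ring homomorphism $\mathbb Q[N]\to\mathbb Q$. For $w=a_1\cdots a_\ell$ put $\Delta_w:=\Delta_{a_\ell}\cdots\Delta_{a_1}$. The *weight* of $w$ is
$$[\![\alpha]\!]_w:=F(\Delta_w\alpha).$$
The *zeroness problem* asks whether all weights are zero. If $\alpha$ and all $\Delta_aX$ have degree at most $D$, then each letter raises the degree by at most $D$, so
$$\deg\Delta_w\alpha\le(|w|+1)D. \tag{2}$$

### 3.1 Short witnesses

*Proof of Theorem 2.* Assume that a witness exists. For $n\ge1$ let
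$$I_n:=\langle\Delta_w\alpha : |w|<n\rangle\subseteq\mathbb Q[N].$$
By (2), these generators have degree at most $nD$. Define
$$n_0:=1,\qquad n_{i+1}:=n_i+(kDn_i+1)^k .$$
For $T\subseteq N$, consider the multiplicatively closed set
$$U_T:=\{\,hq \;:\; h\in\mathbb Q[N],\ Fh\ne0,\ \ q\in\mathbb Q[T],\ q\neq0\,\}.$$
The following claim says that, up to a factor with nonzero final weight, any $i$ nonterminals can be eliminated from $I_{n_i}$.

**Claim.** *For $0\le i\le k$ and every $T\subseteq N$ of size $k-i$, the ideal $I_{n_i}$ meets $U_T$.*

*Proof of the claim.* We use induction on $i$. For $i=0$ we have $T=N$, and $\alpha\in I_1\cap U_N$ because $\alpha\ne0$.

Assume the claim for some $i<k$. Let $T$ have size $k-i-1$ and write $N\setminus T=\{Y_1,\dots,Y_c\}$. Put
$$E:=\mathbb Q(T),\qquad A:=U_T^{-1}\mathbb Q[N],\qquad I:=I_{n_i}A .$$
Then $A$ is a localisation of $E[Y_1,\dots,Y_c]$, and (H1) holds with $d=n_iD$. The induction hypothesis for $T\cup\{Y_j\}$ gives $hq\in I_{n_i}$ with $Fh\ne0$ and $0\ne q\in E[Y_j]$. Since $h$ is a unit of $A$, we get $q\in I$. So (H2) holds as well. Note that $B=(cd+1)^c\le n_{i+1}-n_i$.

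Suppose that $I_{n_{i+1}}$ does not meet $U_T$. Then $I_{n_{i+1}}A$ lies in a prime ideal $\mathfrak p$ of $A$. The Leibniz rule gives $\Delta_a(I_nA)\subseteq I_{n+1}A$ for every $n$, and therefore
$$\Delta_a^\ell I\subseteq I_{n_i+\ell}A\subseteq\mathfrak p\qquad\text{for all }a\in\Sigma,\ 0\le\ell\le B.$$
By Lemma 6, $\mathfrak p$ is closed under every $\Delta_a$. Since it contains $\alpha$, it contains $\Delta_w\alpha$ for every word $w$. But if $w$ is a witness, then $\Delta_w\alpha$ is a unit of $A$, a contradiction. ◁

For $i=k$ and $T=\emptyset$, the claim says that $F$ does not vanish on $I_{n_k}$. Then $F$ is nonzero on one of the generators of $I_{n_k}$, so there is a witness of length less than $n_k$. Finally, $n_{i+1}\le(3kDn_i)^k$, whence
$$n_k\le(3kD)^{k+k^2+\dots+k^k}\le M. \qquad ∎$$

### 3.2 The zeroness algorithm

Input polynomials may be given as sums of monomials, with all numbers in binary, or as algebraic circuits. In both cases they can be expanded in exponential time. Thus $D$ and the bit length of the coefficients are at most exponential in the input size, and $M$ is at most doubly exponential.

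Two normalisations take exponential time and preserve $k$, $D$ and the set of witnesses.

1. Substitute $X+FX$ for each nonterminal $X$ in $\alpha$ and in the transitions, and set all final weights to $0$. This change of variables preserves the weight of every word, and $F$ now extracts the constant term.
2. Multiply $\alpha$ and the transitions by a common denominator $\rho$ of their coefficients. This multiplies the weight of $w$ by $\rho^{|w|+1}$, and all coefficients are now integers.

*Proof of Theorem 1.* Enumerate the words $w$ of length less than $M$. For each, compute $\Delta_w\alpha$ letter by letter and test whether its constant term is zero. By Theorem 2, this decides zeroness.

To bound the space, let $\|p\|$ be the sum of the absolute values of the coefficients of $p$. Let $H\ge1$ bound $\|\alpha\|$ and all $\|\Delta_aX\|$. The Leibniz rule gives $\|\Delta_ap\|\le H\cdot\deg p\cdot\|p\|$. Together with (2), this shows that every configuration we compute has at most $(MD+1)^k$ monomials, with coefficients of absolute value at most $(HMD)^M$. Such a configuration and the current word fit in doubly exponential space. ∎

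### 3.3 Exponential space

We use one external fact [6, 2]: *the product of $L$ integer matrices of size $L\times L$ with $L$-bit entries can be computed in deterministic space $O(\log^2L)$.*

*Proof of Theorem 3.* Normalise as above, and index vectors and matrices by the monomials of degree at most $MD$. Let $u$ be the coefficient column of $\alpha$, and $v$ the row that extracts the constant term. Let $K_a$ be the matrix of $\Delta_a$ with monomials of higher degree discarded. By (2), nothing is discarded while reading a word of length $\ell<M$, so $[\![\alpha]\!]_{a_1\cdots a_\ell}=vK_{a_\ell}\cdots K_{a_1}u$. Using Kronecker products,
$$\sum_{|w|=\ell}[\![\alpha]\!]_w^{\,2}=(v\otimes v)\Big(\sum_{a\in\Sigma}K_a\otimes K_a\Big)^{\ell}(u\otimes u). \tag{3}$$
By Theorem 2, the WBPP is zero iff (3) vanishes for every $\ell<M$.

After padding, the right-hand side is a matrix product as in the fact above, with $L$ doubly exponential. Each entry of each factor can be computed from its indices in exponential space. We run the $O(\log^2L)$-space algorithm, recomputing entries when they are needed and checking the output bit by bit. Doing so for each $\ell<M$ takes exponential space.

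For equivalence, take the disjoint union of the two processes, with the difference of their initial configurations as the new initial configuration. ∎

**Application to CDF power series.** An instance of CDF zeroness consists of polynomials $p$ and $P_{ij}$ over $\mathbb Q$ and a vector $f(0)\in\mathbb Q^k$. We are promised that $f(0)$ extends to a tuple of power series $f=(f_1,\dots,f_k)$ satisfying $\partial_{x_j}f_i=P_{ij}(f)$, and we ask whether $p(f)=0$. Equations that mention the $x_j$ are covered by adding these variables to $f$.

*Proof of Corollary 4.* We use the translation from [4]. Take one letter $j$ for each variable $x_j$, and put $\Delta_jX_i:=P_{ij}$, $FX_i:=f_i(0)$ and $\alpha:=p$. By the chain rule, the weight of $j_1\cdots j_\ell$ is the value at the origin of $\partial_{x_{j_\ell}}\cdots\partial_{x_{j_1}}p(f)$. So $p(f)=0$ iff this WBPP is zero, and Theorem 3 applies. ∎

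## 4 Conclusions

We have derived the 2-EXPSPACE bound for WBPP zeroness from a count of monomials and the Leibniz rule, and then lowered it to EXPSPACE. Two questions are left open here.

**Length of witnesses.** Take $\Delta_aX_1=1$ and $\Delta_aX_{i+1}=X_i^D$, with all final weights zero and $\alpha=X_k$. The shortest witness has length $1+D+\dots+D^{k-1}$, so an exponential dependence on $k$ is unavoidable. For one letter, a singly exponential upper bound is known [8]. Our induction does not reach it, since each bound $n_i$ enters the degree at the next step. Is there an equally elementary proof of a singly exponential bound?

**Length of ideal chains.** The bound of [12, 4] on the stabilisation of $I_1\subseteq I_2\subseteq\cdots$ gives more information than a bound on witnesses, and we have not reproved it. It would be interesting to know whether a similar count yields it too.
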